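\documentclass[a4paper,DIV=12]{scrartcl}
\setkomafont{disposition}{\normalfont\bfseries}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Jle}{\leq_{\mathcal J}}
\newcommand{\Jlt}{<_{\mathcal J}}
\newcommand{\gend}{\operatorname{end}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hist}{\mathcal{H}}

\title{Straubing's Conjecture and the\\ Two-Variable Alternation Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A logical fragment has the Straubing property if arbitrary numerical predicates do not help it to define regular languages with a neutral letter. For two-variable first-order logic $\FO^2$, this is a question about constant-depth circuits with linearly many gates. We answer it for every level of the $\FO^2$ quantifier alternation hierarchy. The property holds for $\Sigma^2_1$, $\Pi^2_1$, $\FO^2_1$ and $\FO^2_2$. It fails for $\Sigma^2_m$ and $\Pi^2_m$ if $m\geq 2$, and for $\FO^2_m$ if $m\geq 3$.

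The failure comes from a collapse. With arbitrary predicates, every language of $\FO^2[<]$ is definable by a $\Sigma^2_3$ sentence of quantifier depth four. We also prove a matching lower bound: a regular language with a neutral letter lies in $\Sigma^2_3\cap\Pi^2_3$ with arbitrary predicates if and only if its syntactic monoid is in $\DA$. The upper bound uses rankers. The lower bounds use a new insertion property of monotone circuits, which bounds the number of gates and assumes nothing about the number of wires.
\end{abstract}

\section{Introduction}

A fragment of first-order logic over words can be studied at two degrees of generality. If formulae may only compare positions by their order, then the fragment defines regular languages. One then looks for an algebraic description and for algorithms solving membership, separation and covering. If formulae may use arbitrary numerical predicates, then the fragment becomes a circuit class, and one asks which regular languages it contains. Straubing's conjecture~\cite{Str94}, together with its later extensions to other fragments, predicts that the second question reduces to the first. We consider the following form of this prediction.
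\begin{quote}
If a regular language with a neutral letter is definable in a fragment using arbitrary numerical predicates, then it is definable in that fragment using only the order.
\end{quote}
We call this the \emph{Straubing property} of the fragment. It is known for full first-order logic~\cite{BCST92}, for the Boolean closure of $\Sigma_1$~\cite{BILST05}, and for $\Sigma_2$~\cite{BCPZ22}.

For two-variable logic $\FO^2$, the first question is well understood. The logic corresponds to the monoid variety $\DA$~\cite{TW98}. Its quantifier alternation hierarchy is infinite~\cite{WI09} and interleaves with the Trotter-Weil hierarchy~\cite{KW12}. Henriksson and Kufleitner~\cite{HK21} described both hierarchies by comparisons of rankers and solved the covering problem for all their levels.

Much less is known about the second question. With arbitrary predicates, $\FO^2$ defines exactly the languages having $\mathrm{AC}^0$ circuits with linearly many gates~\cite{KLPT06}. It is a long-standing open problem whether this class contains a regular language with a neutral letter whose monoid is outside $\DA$. A negative answer would show that binary addition has no such circuits. The answer is negative if one counts wires instead of gates~\cite{KPT05}. Paperman~\cite{Pap15} proved the Straubing property at each number of alternations for predicates of finite degree, and observed that the same statement for arbitrary predicates would give the lower bound for addition.

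We determine which levels of the alternation hierarchy have the Straubing property. Most of them do not: arbitrary predicates bring the entire hierarchy of $\FO^2[<]$ down to $\Sigma^2_3\cap\Pi^2_3$, and even to quantifier depth four. We then show that this class contains no further regular languages with a neutral letter, and that the level $\FO^2_2$ just below it does have the property. Both statements are superlinear lower bounds on the number of gates, for circuits of any constant depth with few alternations. The Straubing property of $\FO^2$ as a whole remains open.

The collapse rests on the fact that a ranker visits only boundedly many positions. We locate these positions approximately, and then spend a linear number of gates on the small part of the word that remains. Cutting the input into blocks and tabulating conditions on intervals of blocks is classical~\cite{Yao82,CFL85}. For the lower bounds, we insert letters into a long run of neutral letters, at widely separated distances from its left end. Separation of scales also drives the lower bounds for range queries and superconcentrators~\cite{Yao82,Pud94}, and preserving a small certificate is the top-down method of~\cite{HJP95,BCPZ22}. The new difficulty is that the number of wires is unrestricted. We overcome it by using random contexts to make most gates irrelevant.

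The main theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:collapse} proves the collapse, and Section~\ref{sec:sigma2} treats the special case $\Sigma^2_2$. In Section~\ref{sec:networks} we prove the insertion property for monotone circuits. In Section~\ref{sec:identities} we turn it into monoid identities, which completes the proof.

\section{Preliminaries}

\subsection{Words and Monoids}

Let $A$ be a finite alphabet. A \emph{subword} is a not necessarily contiguous subsequence. A letter $e$ is \emph{neutral} for $L\subseteq A^*$ if inserting or deleting $e$ never changes membership in $L$. Adding a fresh neutral letter to a language leaves its syntactic monoid unchanged.

In a finite monoid $M$, we write $s^\omega$ for the idempotent power of $s$, and $s\Jle t$ if $s\in MtM$. We let $s\sim_{\mathbf D}t$ if every idempotent $f$ satisfies either $sf=tf$, or both $sf\Jlt f$ and $tf\Jlt f$. This relation is a congruence, and $\sim_{\mathbf K}$ is its left-right dual. A finite monoid is $\mathcal R$-trivial if it satisfies $(st)^\omega s=(st)^\omega$, and $\mathcal L$-trivial if it satisfies the dual identity. The variety $\DA$ is defined by the identity $(st)^\omega s(st)^\omega=(st)^\omega$.

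\subsection{Logic}

A \emph{numerical predicate} of arity $k$ is a family of relations $P_n\subseteq\{1,\dots,n\}^k$, where $P_n$ is used on words of length $n$. Formulae of $\FO^2$ use two variables $x,y$, the letter predicates $a(x)$ for $a\in A$, equality, and numerical predicates.

The class $\Sigma^2_0$ consists of the quantifier-free formulae. The class $\Sigma^2_{m+1}$ is the closure of $\Sigma^2_m$ and its negations under $\wedge$, $\vee$ and $\exists$. The negations of $\Sigma^2_m$ formulae form $\Pi^2_m$, and their Boolean combinations form $\FO^2_m$. For a fragment $\mathcal F$, we write $\mathcal F[<]$ if the order is the only numerical predicate, and $\mathcal F[\Arb]$ if all numerical predicates are allowed. The same symbols denote the corresponding classes of languages.

A formula is \emph{unary} if at most $x$ occurs free in it. In particular, sentences are unary. For unary $\varphi$ and a binary numerical predicate $P$, let
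\[
\langle P\rangle\varphi\;=\;\exists y\,\bigl(P(x,y)\wedge\varphi(y)\bigr),
\]
where $\varphi(y)$ is $\varphi$ with the two variables exchanged.

\begin{lemma}\label{lem:normal}
Every unary $\Sigma^2_1$ formula is equivalent to a formula built from letter predicates by $\wedge$, $\vee$ and operators $\langle P\rangle$. For $m\geq1$, every unary $\Sigma^2_{m+1}$ formula is equivalent to a formula built in the same way from negations of unary $\Sigma^2_m$ formulae. If the original formula uses only the order, then each $P$ is a Boolean combination of order and equality atoms.
\end{lemma}

\begin{proof}
Push negations through the Boolean connectives. The body of a quantifier $\exists y$ is then a positive combination of numerical literals and of formulae with at most one free variable. Write it in disjunctive normal form, distribute the quantifier, and move the conjuncts depending only on $x$ outside. Repeat this for every quantifier that is not under a negation. A numerical condition on $x$ is $\langle P\rangle\bigvee_a a(x)$ for a subset $P$ of the diagonal. A negated letter predicate is a disjunction of letter predicates, and a letter predicate is the negation of a $\Sigma^2_m$ formula.
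\end{proof}

A \emph{test} is a pair $(\psi,p)$ of a unary formula and a position. It is true on a word if $\psi$ holds at $p$.

\begin{lemma}\label{lem:certificate}
Let $m\geq 1$ and let $\varphi$ be a unary $\Sigma^2_{m+1}[\Arb]$ formula. There are a number $k$ and a finite set $\Psi$ of unary $\Sigma^2_m[\Arb]$ formulae with the following property. If $\varphi$ holds at position $p$ of $u$, then there are at most $k$ tests over $\Psi$, all false on $u$, such that $\varphi$ holds at $p$ in every word of length $|u|$ on which these tests are false.
\end{lemma}

\begin{proof}
In the formula given by Lemma~\ref{lem:normal}, follow both sides of each conjunction, a true side of each disjunction, and one witnessing position for each $\langle P\rangle$. Take the tests reached at the leaves.
\end{proof}

We call such a set of tests a \emph{certificate}.

\subsection{Rankers and Hierarchies Inside $\DA$}

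A \emph{set word} is a sequence $S=S_1\cdots S_B$ of subsets of $A$. Words are identified with sequences of singletons. A \emph{ranker} is a nonempty sequence of instructions $\X_a$ and $\Y_a$, executed from left to right. The instruction $\X_a$ moves to the least larger index whose set contains $a$, and $\Y_a$ moves to the greatest smaller such index. The execution starts at $0$ if the first instruction is of the form $\X_a$, and at $B+1$ otherwise. The final index is the value $\rho(S)$ of the ranker $\rho$. If some instruction fails, we put $\rho(S)=\bot$.

The \emph{$m$-type} of $S$ records which rankers of length at most $m$ are defined on $S$, and which of the relations $<$, $=$, $>$ holds between any two of their values. We use the following known results.

\begin{theorem}[\cite{TW98,WI09,KW12}]\label{thm:known}
Let $L$ be a regular language with syntactic monoid $M$.
\begin{enumerate}[(i)]
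\item $L\in\FO^2[<]$ if and only if $M\in\DA$. In this case there is an $m$ such that membership of a word in $L$ depends only on its $m$-type.
\item $L\in\FO^2_2[<]$ if and only if $M/{\sim_{\mathbf D}}$ is $\mathcal R$-trivial and $M/{\sim_{\mathbf K}}$ is $\mathcal L$-trivial.
\item For every $m\geq 1$, membership in $\FO^2_m[<]$ depends only on the syntactic monoid, and $\FO^2_m[<]\neq\FO^2[<]$.
\end{enumerate}
\end{theorem}

\section{Regular Languages in the Alternation Hierarchy}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $L$ be a regular language with a neutral letter.
\begin{enumerate}[(i)]
\item\label{main:two} $L\in\FO^2_2[\Arb]$ if and only if $L\in\FO^2_2[<]$.
\item\label{main:three} $L\in\Sigma^2_3[\Arb]\cap\Pi^2_3[\Arb]$ if and only if $L\in\FO^2[<]$.
\end{enumerate}
Moreover, the following hold.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item\label{main:depth} Every language in $\FO^2[<]$ is definable by a $\Sigma^2_3[\Arb]$ sentence of quantifier depth at most four.
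\item\label{main:sigma} There is a regular language with a neutral letter in $\Sigma^2_2[\Arb]\setminus\Sigma^2_2[<]$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:known}, the conditions in (\ref{main:two}) and (\ref{main:three}) are decidable. Part (\ref{main:two}) also shows that the level in (\ref{main:depth}) cannot be lowered.

\begin{corollary}
The Straubing property holds for $\FO^2_m$ if and only if $m\leq2$. It holds for $\Sigma^2_m$, and for $\Pi^2_m$, if and only if $m=1$. Here $m\geq 1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:known}, for every $m$ there is a language with a neutral letter in $\FO^2[<]\setminus\FO^2_m[<]$. Part (\ref{main:three}) therefore refutes the property for all levels with $m\geq3$. The case $m=2$ is given by (\ref{main:two}), (\ref{main:sigma}) and complementation.

For $\FO^2_1$, we use that a language with a neutral letter in the Boolean closure of $\Sigma_1[\Arb]$ lies in the Boolean closure of $\Sigma_1[<]$~\cite{BILST05}. The latter class is $\FO^2_1[<]$.

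Finally, let $L\in\Sigma^2_1[\Arb]$ have the neutral letter $e$, and let $uu'\in L$. For large $k$, some letter of the factor $e^k$ in $ue^ku'$ is not among the existential witnesses, so it can be changed arbitrarily. Hence $L$ is closed under inserting letters. By Higman's lemma it is a finite union of languages $A^*a_1A^*\cdots a_lA^*$, and these are in $\Sigma^2_1[<]$.
\end{proof}

\begin{example}
Let $L$ consist of the words over $\{a,b,c,e\}$ in which the last letter other than $e$ before the first $c$ is an $a$. Membership is determined by the rankers $\X_c\Y_a$ and $\X_c\Y_b$, so $L\in\Sigma^2_3[\Arb]\cap\Pi^2_3[\Arb]$. On the other hand, $L$ contains $(ab)^ka(cab)^k$ but not $(ab)^k(cab)^k$, for all $k\geq1$. Thus $(ab)^\omega a\not\sim_{\mathbf D}(ab)^\omega$ in its syntactic monoid, and $L\notin\FO^2_2[\Arb]$.
\end{example}

\section{From Rankers to Formulae}
\label{sec:collapse}

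In this section we prove Theorem~\ref{thm:main}\,(\ref{main:depth}). Fix $L\in\FO^2[<]$, and choose $m\geq1$ such that membership in $L$ depends only on the $m$-type. Let $\mathcal Q$ be the set of rankers of length at most $m$, and let $\kappa=|\mathcal Q|$. For $\rho\in\mathcal Q$, let $a_\rho$ be the letter in its last instruction.

The \emph{profile} of a set word $S$ is the map $\rho\mapsto\rho(S)$ on $\mathcal Q$. Set words of length $B$ have at most $(B+1)^\kappa$ different profiles. A guessed profile is easy to verify.

\begin{lemma}\label{lem:profile}
For every profile $\pi$ of set words of length $B$, there is a set $N(\pi)\subseteq A\times\{1,\dots,B\}$ such that $S_1\cdots S_B$ has profile $\pi$ if and only if
\begin{enumerate}[(a)]
\item $a\notin S_i$ for all $(a,i)\in N(\pi)$, and
\item $a_\rho\in S_{\pi(\rho)}$ for all $\rho\in\mathcal Q$ with $\pi(\rho)\neq\bot$.
\end{enumerate}
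\end{lemma}

\begin{proof}
Consider $\rho=\rho'\X_a\in\mathcal Q$. Let $j=0$ if $\rho'$ is empty, and $j=\pi(\rho')$ otherwise. If $j\neq\bot$, put $(a,i)$ into $N(\pi)$ for all $j<i<\pi(\rho)$, reading $\pi(\rho)=\bot$ as $B+1$. Treat rankers ending in $\Y_a$ symmetrically. The two conditions are clearly necessary. They imply $\rho(S)=\pi(\rho)$ by induction on the length of $\rho$.
\end{proof}

The next lemma locates rankers approximately, using no information from outside a given interval.

\begin{lemma}\label{lem:children}
Let $I$ be an interval of positions of a word $u$, divided into consecutive intervals $I_1,\dots,I_B$. Let $S_i$ be the set of letters occurring in $I_i$. If $\rho\in\mathcal Q$ and $\rho(u)\in I_i$, then $i$ is the value on $S=S_1\cdots S_B$ of a ranker of length at most $|\rho|$.
\end{lemma}

\begin{proof}
By symmetry, let $\rho=\rho'\X_a$. If $\rho'$ is empty or $\rho'(u)$ lies to the left of $I$, then $\rho(u)$ is the first $a$ in $I$, so $i=\X_a(S)$. Otherwise $\rho'(u)\in I_j$ for some $j\leq i$. By induction, $j=\sigma(S)$ for a ranker $\sigma$ with $|\sigma|\leq|\rho'|$. Either $i=j$, or no set strictly between $S_j$ and $S_i$ contains $a$ and $i=\sigma\X_a(S)$.
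\end{proof}

Let $u$ have length $n$. Put
\[
h=(\kappa+1)^2,\qquad T=\kappa(\kappa+1),\qquad B=\lceil n^{1/h}\rceil .
\]
For $0\leq t\leq T$, cut $\{1,\dots,B^h\}$ into $B^t$ intervals of equal length, called the \emph{nodes} of depth $t$. Numbers larger than $n$ carry no letter. A node of depth $t<T$ has $B$ children, and its \emph{profile} is that of the set word formed by the letter sets of these children. Nodes of depth $T$ are \emph{leaves}, and have length $B^{\kappa+1}$.

We give addresses to boundedly many nodes. The root has the empty address. If a node has address $\beta$, then the child whose index is the $i$-th smallest value of the node's profile has address $\beta i$. Here equal values are counted once and $\bot$ is ignored. Addresses of leaves lie in $\{1,\dots,\kappa\}^T$.

The \emph{compression} of $u$ is the set word $\hat u$ indexed by the pairs
\[
(\beta,j)\in\{1,\dots,\kappa\}^T\times\{1,\dots,B^{\kappa+1}\}
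\]
in lexicographic order. Its entry at $(\beta,j)$ is $\{a\}$ if there is a leaf with address $\beta$ whose $j$-th position carries $a$. Otherwise the entry is empty.

\begin{lemma}\label{lem:compression}
The set word $\hat u$ has the same $m$-type as $u$.
\end{lemma}

\begin{proof}
The nonempty entries of $\hat u$ list, in order, the positions of $u$ that lie in leaves with an address. Applying Lemma~\ref{lem:children} at each depth shows that these include all values $\rho(u)\neq\bot$ with $\rho\in\mathcal Q$. By induction on its length, every $\rho\in\mathcal Q$ therefore reaches the same position after the other positions are deleted, or fails in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(\ref{main:depth})]
There are $O(B^{T-1+\kappa})=O(B^{h-2})$ pairs $(I,\pi)$ consisting of a node of depth less than $T$ and a profile of set words of length $B$. There are $O(B^{\kappa(\kappa+1)})$ profiles of set words of length $|\hat u|$. Both numbers are $o(n)$. For large $n$ we can thus code each of these objects by a position, using a coding that depends only on $n$. Below, square brackets describe numerical predicates.

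Let $t<T$. For a position $y$ coding a pair $(I,\pi)$ with $I$ of depth $t$, define
\begin{align*}
\mathrm{true}_t(y)={}&\bigwedge_{a\in A}\neg\exists x\,\bigl([x\text{ lies in child $i$ of $I$ for some }(a,i)\in N(\pi)]\wedge a(x)\bigr)\\
&\wedge\bigwedge_{\rho\in\mathcal Q}\Bigl([\pi(\rho)=\bot]\vee\exists x\,\bigl([x\text{ lies in child $\pi(\rho)$ of }I]\wedge a_\rho(x)\bigr)\Bigr).
\end{align*}
By Lemma~\ref{lem:profile}, this formula says that $\pi$ is the profile of $I$. Let $P_{t,i}(x,y)$ state that $y$ codes a pair $(I,\pi)$ with $I$ of depth $t$, and that $x$ lies in the child of $I$ given by the $i$-th smallest value of $\pi$. For $\beta=\beta_0\cdots\beta_{T-1}$, the formula
\[
\mathrm{leaf}_\beta(x)=\bigwedge_{t<T}\exists y\,\bigl(P_{t,\beta_t}(x,y)\wedge\mathrm{true}_t(y)\bigr)
\]
says that the leaf containing $x$ has address $\beta$. It is in $\Sigma^2_2$ and has quantifier depth two.

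Call a profile of set words of length $|\hat u|$ \emph{accepting} if it gives the $m$-type of some word of $L$. Write $j(x)$ for the offset of $x$ in its leaf, and consider the sentence
\begin{align*}
\exists y\,\Bigl(&[y\text{ codes an accepting profile }\pi]\\
&\wedge\bigwedge_{a,\beta}\neg\exists x\,\bigl([(a,(\beta,j(x)))\in N(\pi)]\wedge\mathrm{leaf}_\beta(x)\wedge a(x)\bigr)\\
&\wedge\bigwedge_{\rho}\Bigl([\pi(\rho)=\bot]\vee\bigvee_\beta\exists x\,\bigl([\pi(\rho)=(\beta,j(x))]\wedge\mathrm{leaf}_\beta(x)\wedge a_\rho(x)\bigr)\Bigr)\Bigr).
\end{align*}
It is in $\Sigma^2_3$ and has quantifier depth four. By Lemma~\ref{lem:profile}, it says that the profile of $\hat u$ is accepting. By Lemma~\ref{lem:compression}, this is equivalent to $u\in L$.

For the finitely many small lengths, we make the first predicate empty. Each of the finitely many short words of $L$ is then added by a disjunct of quantifier depth one.
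\end{proof}

The construction is also economical in wires. In the following statement, negations do not count towards the depth.

\begin{corollary}\label{cor:wires}
Every language in $\FO^2[<]$ has circuits of depth seven with $O(n)$ wires. Consequently, if a regular language with a neutral letter has $\mathrm{AC}^0$ circuits with $O(n)$ wires, then it has such circuits of depth seven.
\end{corollary}

\begin{proof}
We use the following seven layers.
\begin{enumerate}[1.]
\item For each node and letter, an OR gate tests whether the letter occurs in the node.
\item For each pair $(I,\pi)$, an AND gate with $O(B)$ wires tests whether $\pi$ is the profile of $I$.
\item For each node other than the root and each $i\leq\kappa$, an OR gate tests whether the node is given by the $i$-th smallest value of its parent's profile.
\item For all $x$, $\beta$ and $a$, an AND gate of constant fan-in computes $\mathrm{leaf}_\beta(x)\wedge a(x)$.
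\item OR gates compute the entries of $\hat u$.
\item For each accepting profile, an AND gate with $O(B^{\kappa+1})$ wires tests whether it is the profile of $\hat u$.
\item One OR gate combines these tests.
\end{enumerate}
Each layer has $O(B^h)=O(n)$ wires. The second claim follows because a regular language with a neutral letter and $\mathrm{AC}^0$ circuits with $O(n)$ wires has its syntactic monoid in $\DA$~\cite{KPT05}.
\end{proof}

\section{The Case $\Sigma^2_2$}
\label{sec:sigma2}

A weaker form of the same idea works one level lower, if the relevant block can be recognized by an existential formula. We use it for the language
\[
L=\{a,b,e\}^*\,b\,e^*c\,\{a,c,e\}^*,
\]
in which $e$ is neutral.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(\ref{main:sigma})]
A word is in $L$ if and only if no $c$ precedes a $b$ and there is a factor in $be^*c$. The first condition is in $\Pi^2_1[<]$. Assume that it holds. Write the word in rows of length $B=\lceil\sqrt n\rceil$. There are at most $B$ rows and $B(B-1)/2\leq n$, so a position can code a pair $i<j$ of rows or of columns.

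Suppose the factor starts and ends in different rows. To detect it, guess the position $x$ of its $b$, and check that the rest of this row is neutral. Next, guess $y$ coding a pair of rows $i<j$ with $x$ in row $i$, and check that the rows strictly between them are neutral. Finally, guess a position $x$ in row $j$ carrying $c$, and check that its row is neutral before $x$. Each check is a unary $\Pi^2_1$ formula, so the result is in $\Sigma^2_2[\Arb]$.

Suppose the factor lies within one row. Let $\mu(x)$ be the $\Sigma^2_1[\Arb]$ formula stating that the row of $x$ contains both $b$ and $c$. Since no $c$ precedes a $b$, there is at most one such row. Guess $y$ coding columns $i<j$. Require that some position in column $i$ satisfying $\mu$ carries $b$, and that some position in column $j$ satisfying $\mu$ carries $c$. Require also that no position satisfying $\mu$ in a column strictly between $i$ and $j$ carries a letter other than $e$. This is again in $\Sigma^2_2[\Arb]$. Hence $L\in\Sigma^2_2[\Arb]$.

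Now suppose that a $\Sigma^2_2[<]$ sentence defines $L$, and put it into the form of Lemma~\ref{lem:normal}. The unary $\Sigma^2_1[<]$ formulae at its leaves are existential. So, for some $k\geq1$, their truth at a position depends only on the letter there and on the subwords of length at most $k$ of the prefix and of the suffix. Compare
\[
(ab)^k(ca)^k\in L\qquad\text{and}\qquad(ab)^k\,a\,(ca)^k\notin L .
\]
The words $(ab)^k$ and $(ab)^ka$ have the same subwords of length at most $k$, and so do $(ca)^k$ and $a(ca)^k$. Thus the insertion of $a$ changes none of the leaf formulae at any old position. By induction, every subformula of the normal form that was true at an old position stays true. The second word therefore satisfies the sentence, a contradiction.
\end{proof}

\section{On the Structure of Monotone Networks}
\label{sec:networks}

We now prepare the lower bounds. By Lemma~\ref{lem:certificate}, a $\Sigma^2_2$ sentence stays true as long as a few $\Sigma^2_1$ tests stay false. We want to insert letters without making these tests true. This section constructs a word with many places for an insertion, such that each false test objects to at most one of them.

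\subsection{Networks and Cells}

A \emph{fact} is a statement ``position $p$ carries the letter $a$''. A \emph{network} is a circuit whose inputs are facts and constants, and whose other gates are ANDs of fan-in two and ORs of arbitrary fan-in. Inputs count as gates of depth $0$. By Lemma~\ref{lem:normal}, for every finite set of unary $\Sigma^2_1[\Arb]$ formulae, all tests on words of length $N$ are computed by a network with $O(N)$ gates whose depth is independent of $N$.

Fix a bound $D\geq1$ on the depth, and let $w=2^D$. A \emph{witness} for a gate is a set of at most $w$ facts such that the gate is true on every word satisfying them. By induction on the depth, a gate which is true on a word has a witness that holds in this word.

Fix a letter $e$ and words $u_1,u_2,v$ not containing $e$, where $v$ is nonempty. Fix also an occurrence of $u_1u_2$ as a subword of $v$. A \emph{cell} is a word made of $|v|$ slots, each of length $w+1$. For a set $P$ of positions of $v$, the cell has \emph{type} $P$ if slot $i$ contains the $i$-th letter of $v$ exactly once for each $i\in P$, and all other letters are $e$. We use the five types given by $\varepsilon$, $u_1$, $u_2$, $u_1u_2$ and $v$.

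Let $c_0$ be the cell of type $\varepsilon$, and fix cells $c_1$ and $c_2$ of types $u_1$ and $u_2$. The \emph{left cells} are $c_0$ and the cells of type $u_1u_2$. The \emph{right cells} are $c_0$ and the cells of type $v$. Let $1/\gamma$ be an upper bound on the number of cells of either kind.

\begin{lemma}\label{lem:extend}
Consider at most $w$ facts about a single cell. If they hold in $c_1$ or in $c_2$, then they hold in some left cell. If they hold in a left cell, then they hold in some right cell.
\end{lemma}

\begin{proof}
Keep the letters already present. In each slot that needs an additional letter, put it at a position not mentioned by the facts.
\end{proof}

From now on, we consider words consisting of $n$ cells, numbered $1,\dots,n$.

\begin{definition}
An \emph{arena} of size $K$ for a network is a word $W$ consisting of left cells, followed by copies of $c_0$, followed by right cells, together with cells $p_1<\dots<p_K$ of the middle part. We require the following for all $i<j$, all $c\in\{c_1,c_2\}$, and all $W'$ obtained from $W$ by putting $c_1$ or $c_2$ at some of $p_1,\dots,p_{i-1}$:
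\begin{quote}
no gate which is false on $W'$ becomes true both when $c$ is put at $p_i$ and when $c$ is instead put at $p_j$.
\end{quote}
\end{definition}

\begin{proposition}\label{prp:arena}
For all $C$ and $K$ there is an $n$ such that every network on $n$ cells, with depth at most $D$ and at most $Cn$ gates, has an arena of size $K$.
\end{proposition}

The rest of this section proves the proposition.

\subsection{Random Contexts}

Fix a network as in Proposition~\ref{prp:arena}, a number $s\geq1$, two sequences $\alpha,\alpha^+\in\{c_0,c_1,c_2\}^s$, and a cell $c\in\{c_1,c_2\}$. A \emph{schedule} is a finite sequence of pairs $(l_i,r_i)$ of integers such that
\[
s<l_1,\qquad l_i\leq r_i\leq n/4,\qquad 2r_i<l_{i+1}.
\]
The numbers $r_i$ are its \emph{ranges}. Throughout, $q$ denotes an integer with $1\leq q\leq n/2$. Put
\[
\gend(q,r)=(\lceil q/r\rceil+1)\,r .
\]
Then $q+r\leq\gend(q,r)<q+2r$. In particular, $\gend(q,r)$ increases along the ranges of a schedule.

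Choose left cells $U_1,\dots,U_n$ and right cells $V_1,\dots,V_n$, uniformly and independently. Define
\[
W(q,r)=U_1\cdots U_q\;\alpha\;c_0\cdots c_0\;V_{\gend(q,r)+1}\cdots V_n ,
\]
and define $W^+(q,r)$ in the same way with $\alpha^+$ in place of $\alpha$. Let $\Hist(q,r)$ be the collection of random cells used in $W(q,r)$. It determines $W(q,r')$ and $W^+(q,r')$ for all ranges $r'\geq r$.

\begin{definition}
Let $(l,r)$ be a pair of a schedule, and let $r^*\geq r$ be one of its ranges. A gate
\begin{itemize}
\item \emph{switches} at $(q,r)$ if it is false on $W(q,r)$ and true on $W^+(q,r)$;
\item \emph{reacts} at $(q,l,r)$ if it is false on $W(q,r)$ and becomes true when $c$ is put at cell $q+l$;
\item is \emph{unstable} at $(q,r,r^*)$ if it is true on $W^+(q,r)$ but has no witness holding in both $W^+(q,r)$ and $W^+(q,r^*)$;
\item is \emph{exposed} at $(q,r,r^*)$ if it is false on $W(q,r)$ and has a witness holding in both $W^+(q,r)$ and $W^+(q,r^*)$.
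\end{itemize}
\end{definition}

All four events are determined by $\Hist(q,r)$. Our aim is to show that, typically, no gate both switches and reacts. The next two lemmas use a common idea. A witness also occurs among the unused random cells with constant probability, and when it does, it rules out most other events of the same kind.

\begin{lemma}\label{lem:fewranges}
Fix $q$, a gate $g$, and a schedule whose ranges are at most $\hat r$. Assume that $\hat r$ and these ranges belong to a common schedule. The following bounds hold conditionally on $\Hist(q,\hat r)$.
\begin{enumerate}[(i)]
\item The expected number of pairs $(l,r)$ of the schedule such that $g$ reacts at $(q,l,r)$ is at most $\gamma^{-w}$.
\item Let $r_{(1)}\leq r_{(1)}^*<r_{(2)}\leq r_{(2)}^*<\cdots$ be ranges of the schedule. The expected number of $i$ such that $g$ is unstable at $(q,r_{(i)},r_{(i)}^*)$ is at most $\gamma^{-w}$.
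\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on $\Hist(q,r)$ and suppose that $g$ reacts at $(q,l,r)$. Choose a witness which holds after the insertion of $c$. Consider the cells $p$ with $q+s<p\leq\gend(q,r)$ that it mentions. For these $p$, the cells $V_p$ are independent of $\Hist(q,r)$. By Lemma~\ref{lem:extend}, with probability at least $\gamma^w$ they all satisfy the facts of the witness.

In that case, the witness holds in $W(q,r')$ for every smaller range $r'$. Indeed, we have $q+l>\gend(q,r')$, and the facts in the other cells under consideration hold in $c_0$. So $(l,r)$ is the first pair at which $g$ reacts. Hence
\[
\gamma^w\Pr[\text{$g$ reacts at $(q,l,r)$}]\leq\Pr[\text{$(l,r)$ is the first pair at which $g$ reacts}],
\]
also conditionally on $\Hist(q,\hat r)$. The events on the right are disjoint, and we sum over the schedule.

(ii) Suppose that $g$ is unstable at $(q,r_{(i)},r_{(i)}^*)$, and choose a witness holding in $W^+(q,r_{(i)})$. Given $\Hist(q,r_{(i)})$, with probability at least $\gamma^w$ we have $V_p=c_0$ for all cells $p$ mentioned by the witness with $q+s<p\leq\gend(q,r_{(i)})$. Then the witness holds in $W^+(q,r')$ for all ranges $r'\leq r_{(i)}$. Thus $i$ is the first index at which $g$ is unstable, and we conclude as before.
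\end{proof}

Put $B_0=\gamma^{-2w}(2w+1)(ws+1)$.

\begin{lemma}\label{lem:fewpositions}
Let $g$ be a gate, and let $R$ be a set of ranges of a schedule, with maximum $r^*$. Let $Q$ be the set of all $q$ such that $g$ is exposed at $(q,r,r^*)$ for some $r\in R$. Then $\Ex|Q|\leq B_0$.
\end{lemma}

\begin{proof}
Cut the cells into consecutive blocks of length $r^*$. Call $q\in Q$ \emph{leading} if $Q$ meets at most $2w$ blocks to the left of the block of $q$, and has at most $ws$ elements larger than $q$ in the block of $q$. There are at most $(2w+1)(ws+1)$ leading elements. It therefore suffices to show
\begin{equation}\label{eq:leading}
\Pr[q\text{ is leading}]\geq\gamma^{2w}\Pr[q\in Q].
\end{equation}

The event that $r$ is the largest element of $R$ for which $g$ is exposed at $(q,r,r^*)$ is determined by $\Hist(q,r)$. Condition on a value of $\Hist(q,r)$ for which it occurs, and choose a witness $Z$ holding in both $W^+(q,r)$ and $W^+(q,r^*)$. Consider the event that
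\begin{enumerate}[(a)]
\item all facts of $Z$ hold in $V_1\cdots V_n$, and
\item all facts of $Z$ in cells $p\leq\gend(q,r^*)$ hold in $U_1\cdots U_n$.
\end{enumerate}
The requirements on cells belonging to $\Hist(q,r)$ are already met. At most $2w$ other random cells are concerned, and each of them has a suitable value by Lemma~\ref{lem:extend}. So this event has conditional probability at least $\gamma^{2w}$. Assume that it occurs.

Let $q'>q$ lie in the block of $q$, and suppose that $Z$ mentions none of the cells $q'+1,\dots,q'+s$. This excludes at most $ws$ values of $q'$. For $r'\in R$, we have
\[
\gend(q',r')\leq\gend(q',r^*)=\gend(q,r^*).
\]
Hence the facts of $Z$ in cells $p$ with $q'+s<p\leq\gend(q',r')$ hold in $c_0$, because $Z$ holds in $W^+(q,r^*)$. The facts in cells $p\leq q'$ hold in $W(q',r')$ by (b), and those beyond $\gend(q',r')$ hold by (a). So $g$ is true on $W(q',r')$ for all $r'\in R$, and $q'\notin Q$.

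Now let $q'$ lie in a block to the left of that of $q$, and suppose that $Z$ mentions no cell in the block of $q'$ or in the next block. This excludes at most $2w$ blocks. For $r'\in R$, the witness then mentions no cell $p$ with $q'<p\leq\gend(q',r')$. By (a) and (b), it holds in $W(q',r')$. Again $q'\notin Q$.

Thus $q$ is leading. Summing over $r$ gives \eqref{eq:leading}.
\end{proof}

\subsection{Forecasting the Switching Gates}

Lemma~\ref{lem:fewranges} says that a fixed gate reacts at only a few ranges. This is not yet enough, since different gates may switch at different ranges. We show that the switching gates can be confined to a small set which is chosen before the range. Here we use that all layers of the network have linear size.

\begin{lemma}\label{lem:key}
There is a constant $\Gamma$, depending only on $C$, $D$, $\gamma$ and $s$, with the following property. Take any schedule of length $H^{2D+1}$, where $H\geq1$ is an integer. Choose one of its pairs $(l,r)$ and the number $q$ uniformly and independently. Then the probability that some gate both switches at $(q,r)$ and reacts at $(q,l,r)$ is at most $\Gamma/H$.
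\end{lemma}

\begin{proof}
Index the pairs, in order, by the strings $d_1\cdots d_{2D+1}\in\{1,\dots,H\}^{2D+1}$ in lexicographic order. Choosing $(l,r)$ amounts to choosing these digits independently. Let $R_i$ be the set of ranges whose index starts with $d_1\cdots d_i$, and let $\tp_i=\max R_i$.

For each gate $g$, we define a set $F(g)$ of values of $q$.
\begin{itemize}
\item If $g$ is a constant, then $F(g)=\emptyset$. If $g$ is a fact about cell $p$, then $F(g)=\{q\mid q<p\leq q+s\}$.
\item If $g$ is the AND of $g_1$ and $g_2$, then $F(g)=F(g_1)\cup F(g_2)$.
\item If $g$ is an OR gate of depth $t\geq1$, then $F(g)$ consists of those $q$ for which $g$ is exposed at $(q,r',\tp_{2t-1})$ for some $r'\in R_{2t-1}$ with $r'>\tp_{2t}$.
\end{itemize}
An OR without inputs is treated as a constant. By induction, the following hold for a gate $g$ of depth $t$. The set $F(g)$ depends on no digits other than $d_1,\dots,d_{2t}$. Given these digits, the event $q\in F(g)$ is determined by $\Hist(q,\tp_{2t})$. Moreover, $\Ex|F(g)|\leq2^tB_0$ by Lemma~\ref{lem:fewpositions}.

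There are at most $Cn$ gates and at least $n/3$ values of $q$. Hence, for any choice of digits,
\begin{equation}\label{eq:forecast}
\Ex\,\bigl|\{g\mid q\in F(g)\}\bigr|\leq B_1,\qquad\text{where }B_1=3\cdot2^DCB_0 .
\end{equation}

Consider the following three events.
\begin{enumerate}[(E1)]
\item For some $1\leq t\leq D$, a gate $g$ of depth less than $t$ with $q\in F(g)$ is unstable at $(q,r,\tp_{2t-1})$.
\item For some $t\geq 1$, an OR gate $g$ of depth $t$ with $q\notin F(g)$ is exposed at $(q,r,\tp_{2t-1})$.
\item A gate $g$ with $q\in F(g)$ reacts at $(q,l,r)$.
\end{enumerate}

We claim that if neither (E1) nor (E2) occurs, then every gate $g$ that switches at $(q,r)$ satisfies $q\in F(g)$. We use induction on the depth $t$ of $g$. The claim is clear for $t=0$. If $t\geq1$, then by monotonicity some input $g'$ of $g$ also switches, so $q\in F(g')$. This settles the case of an AND gate. Let $g$ be an OR gate. Since (E1) does not occur, $g'$ has a witness holding in both $W^+(q,r)$ and $W^+(q,\tp_{2t-1})$. This is also a witness for $g$, so $g$ is exposed at $(q,r,\tp_{2t-1})$. Since (E2) does not occur, $q\in F(g)$.

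It follows that the event in the lemma implies one of (E1), (E2) and (E3). We bound their probabilities.

For (E1), fix $t$, $g$, $q$, and all digits except $d_{2t-1}$. The event $q\in F(g)$ does not depend on this digit and is determined by $\Hist(q,\tp_{2t-2})$. As the digit varies, the pairs $(r,\tp_{2t-1})$ form a sequence as in Lemma~\ref{lem:fewranges}\,(ii). So, conditionally on $q\in F(g)$, the gate is unstable with probability at most $\gamma^{-w}/H$. By \eqref{eq:forecast}, the probability of (E1) is at most $DB_1\gamma^{-w}/H$.

For (E3), fix all digits except the last one. The same argument with Lemma~\ref{lem:fewranges}\,(i) gives the bound $B_1\gamma^{-w}/H$.

For (E2), fix an OR gate $g$ of depth $t$, the digits $d_1,\dots,d_{2t-1}$, the number $q$, and the random cells. If $g$ causes (E2), then $q$ belongs to the set $Q$ of Lemma~\ref{lem:fewpositions} for $R=R_{2t-1}$. Moreover, $d_{2t}$ must equal the corresponding digit of the largest $r'\in R_{2t-1}$ for which $g$ is exposed at $(q,r',\tp_{2t-1})$. This has probability $1/H$. Summing over all gates, the probability of (E2) is at most $Cn\cdot(3B_0/n)\cdot(1/H)=3CB_0/H$.
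\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:arena}]
Suppose that for every $n$ there is a network without an arena of size $K$. Let $l_1<\dots<l_K<r$ be positive integers, and let $n\geq 4r$. Choose $q$ and the cells at random as above, and consider the word
\[
W=U_1\cdots U_q\,c_0\cdots c_0\,V_{\gend(q,r)+1}\cdots V_n
\]
with $p_i=q+l_i$. The definition of an arena consists of finitely many conditions. Each is given by indices $i<j$, a cell $c$, and the contents of $p_1,\dots,p_{i-1}$. Let $J$ be the number of conditions. We may assume $K\geq2$, so that $J\geq1$.

There are only countably many tuples $(l_1,\dots,l_K,r)$. So we can pass to a subsequence of the values of $n$ along which, for every tuple and every condition, the probability of violating the condition converges. Colour each tuple by the set of conditions for which the limit is at least $1/(2J)$. By Ramsey's theorem, there is an infinite set $\Omega$ of positive integers all of whose increasing $(K+1)$-tuples have the same colour.

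This colour is nonempty. Otherwise, for large $n$ in the subsequence, all $J$ conditions would hold together with positive probability, and there would be an arena. Take a condition belonging to the colour, with indices $i<j$ and cell $c$. Fix $l_1<\dots<l_i$ in $\Omega$, and put $s=l_i$. Let $\alpha$ have the prescribed cells at $l_1,\dots,l_{i-1}$ and $c_0$ elsewhere. Let $\alpha^+$ be $\alpha$ with $c$ put at $l_i$. The condition is violated exactly when some gate switches at $(q,r)$ and reacts at $(q,l_j,r)$.

Take $\Gamma$ from Lemma~\ref{lem:key}, and let $H>2J\Gamma$. Choose $H^{2D+1}$ completions $(l_{i+1},\dots,l_K,r)$ from $\Omega$, each starting above twice the last entry of the previous one. For large $n$, their pairs $(l_j,r)$ form a schedule. By Lemma~\ref{lem:key}, the average probability of a violation over these completions is at most $\Gamma/H<1/(2J)$. But each of these probabilities has a limit of at least $1/(2J)$, a contradiction.
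\end{proof}

\section{From Formulae to Identities}
\label{sec:identities}

In this section, $L$ is a regular language with neutral letter $e$ and syntactic monoid $M$. We represent elements of $M$ by words not containing $e$. We start with the level $\FO^2_2$, which follows directly from Proposition~\ref{prp:arena}.

\begin{lemma}\label{lem:leveltwo}
Let $L\in\FO^2_2[\Arb]$, let $s,t\in M$, and let $f\Jle st$ be idempotent. Then $(st)^\omega sf=(st)^\omega f$.
\end{lemma}

\begin{proof}
Put $E=(st)^\omega$. Let $\bar s$ and $\bar t$ represent $s$ and $t$, and choose $N\geq1$ with $(st)^N=E$. Put $u_1=\bar s$ and $u_2=\bar t(\bar s\bar t)^{N-1}$, so that $u_1u_2$ represents $E$. Since $f\Jle st$, some word representing $f$ has the factor $\bar s\bar t$. Its $N$-th power $v$ represents $f$ and has the subword $u_1u_2$. If $v$ is empty, the claim is trivial, so assume that it is not.

Fix words $z,z'$. We must show that $zu_1u_2\,v\,z'\in L$ if and only if $zu_1u_2\,u_1\,v\,z'\in L$.

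Write a sentence defining $L$ as a Boolean combination of $\Sigma^2_2$ sentences $\varphi_1,\dots,\varphi_h$. By Lemma~\ref{lem:certificate}, each has certificates consisting of at most $k$ tests over a finite set of $\Sigma^2_1$ formulae. These tests are computed by networks of some depth $D$. Define cells using $D$, $u_1$, $u_2$ and $v$. On the words
\[
z\,u_1u_2\;W\;v\,z',
\]
where $W$ consists of $n$ cells, all tests are computed by a network on $W$ with at most $Cn$ gates, for a constant $C$. By Proposition~\ref{prp:arena}, for a suitable $n$ this network has an arena $W_0$ of size $K=(h+1)(hk+1)$.

Divide the marked cells into $h+1$ consecutive groups of size $hk+1$. For $i=1,\dots,h+1$, we obtain $W_i$ from $W_{i-1}$ by filling one cell of the $i$-th group. We use $c_1$ if $i$ is odd and $c_2$ if $i$ is even. To choose the cell, take certificates for all sentences $\varphi_j$ that are true for $W_{i-1}$. Together they contain at most $hk$ gates, all of them false. By the arena property, each of these gates is made true by at most one cell of the group. We fill a cell that makes none of them true.

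Every sentence $\varphi_j$ that is true for $W_{i-1}$ is then true for $W_i$. There are $h+1$ steps, so at some step the set of true sentences does not change. The two corresponding words are both in $L$ or both outside $L$. This proves the claim, because $u_1u_2W_iv$ represents $Ef$ for even $i$ and $Esf$ for odd $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(\ref{main:two})]
Let $L\in\FO^2_2[\Arb]$, let $s,t\in M$, and let $f$ be idempotent. If $f\Jle st$, then $(st)^\omega sf=(st)^\omega f$ by Lemma~\ref{lem:leveltwo}. Otherwise, both products are strictly $\mathcal J$-below $f$. Hence $(st)^\omega s\sim_{\mathbf D}(st)^\omega$, so $M/{\sim_{\mathbf D}}$ is $\mathcal R$-trivial. The class $\FO^2_2[\Arb]$ is closed under reversal, so $M/{\sim_{\mathbf K}}$ is $\mathcal L$-trivial. Theorem~\ref{thm:known} gives $L\in\FO^2_2[<]$. The converse is trivial.
\end{proof}

For the third level, we build an arena inside a small part of a long random word. We need a part on which a given certificate does not depend. It is provided by a standard consequence of the switching lemma.

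Consider a Boolean function of $T$ blocks of $b$ bits each. A block is \emph{sensitive} at an input if some change inside this block changes the value of the function.

\begin{lemma}\label{lem:sensitivity}
Fix $b$, $d$, $\epsilon>0$ and a polynomial size bound. Let $g$ be computed by a circuit of depth $d$ within this size bound. The probability that a uniform input has more than $\epsilon T$ sensitive blocks is $O(T^{-2})$, uniformly in $g$.
\end{lemma}

\begin{proof}
We use two known results. First, suppose the circuit has size $S$. If a random restriction leaves each bit free with probability $\theta=10^{-d}\sigma^{1-d}$, then the restricted function has degree larger than $\sigma$ with probability at most $S2^{-\sigma}$~\cite{LMN93}. Second, a Boolean function of degree at most $\sigma$ has at most $2\sigma^2$ disjoint sensitive sets of bits at any input~\cite{NS94}.

Choose $\sigma=O(\log T)$ with $S2^{-\sigma}\leq T^{-2}$. Generate the restriction by choosing a uniform input and, independently, the free bits. Suppose the input has more than $\epsilon T$ sensitive blocks. Each of them is entirely free with probability $\theta^b$, independently of the others. For large $T$, more than $2\sigma^2$ of them are entirely free with probability at least $1/2$. In that case the degree exceeds $\sigma$. The probability in the lemma is therefore at most $2T^{-2}$ for large $T$.
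\end{proof}

\begin{proposition}\label{prp:levelthree}
Let $L\in\Sigma^2_3[\Arb]$. Suppose that $u_1u_2$ represents an idempotent $E$ of $M$. Then, for all words $z,z'$,
\[
z\,u_1u_2\,z'\in L\quad\Longrightarrow\quad z\,u_1u_2\;u_1\;u_1u_2\,z'\in L .
\]
\end{proposition}

\begin{proof}
Put $v=u_1u_2$. We may assume that $v$ is nonempty and does not contain $e$. Let $\varphi\in\Sigma^2_3[\Arb]$ define $L$, and assume $zvz'\in L$.

Applying Lemma~\ref{lem:certificate} twice gives a number $k\geq1$ and finite sets $\Psi_2\subseteq\Sigma^2_2$ and $\Psi_1\subseteq\Sigma^2_1$. The sentence $\varphi$ has certificates of size at most $k$ over $\Psi_2$, and the formulae of $\Psi_2$ have certificates of size at most $k$ over $\Psi_1$. The tests over $\Psi_1$ are computed by networks of some depth $D$. Define cells using $D$, $u_1$, $u_2$ and $v$, and note that the left cells and the right cells coincide. Let $C$ be such that, on words $zvWvz'$ with $W$ consisting of $N\geq1$ cells, the network has at most $CN$ gates. Put
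\[
C'=16Cw\gamma^{-w},
\]
and let $n$ be given by Proposition~\ref{prp:arena} for $C'+2$ and $K=k+2$.

\emph{The random word.}
A \emph{filling} is a sequence of $n$ cells, each of which is a left cell, $c_1$ or $c_2$. It is \emph{valid} if it represents $1$ or $E$. All sequences of left cells are valid. Choose a probability distribution on the valid fillings with the following three properties.
\begin{itemize}
\item Every valid filling has positive probability.
\item Every sequence of left cells has at least a quarter of its probability under the uniform distribution on such sequences.
\item All probabilities are multiples of $2^{-b}$, for some $b$.
\end{itemize}
Such a distribution is obtained by mixing the two uniform distributions and rounding. For large $T$, let
\[
Y=z\,v\;Z_1\cdots Z_T\;v\,z',
\]
where the $Z_i$ are independent fillings with this distribution, each generated from $b$ uniform bits. We call their locations \emph{zones}. Every outcome $Y$ is in $L$.

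\emph{Most zones have small networks.}
Call a gate $g$ \emph{live} for a zone if the following two conditions hold. First, $g$ has no witness which holds in $Y$ and avoids the zone. Second, $g$ has a witness whose facts outside the zone hold in $Y$, and whose facts in each cell of the zone hold in some left cell. This event depends only on the other zones.

Given that $g$ is live for a zone, a witness as in the second condition holds in all of $Y$ with probability at least $\gamma^w/4$. When it does, $g$ can be live only for the at most $w$ zones which this witness mentions. Hence the expected number of zones for which $g$ is live is at most $4w\gamma^{-w}$. There are at most $CnT$ gates, so the expected number of live gates for a random zone is at most $C'n/4$. By Markov's inequality, with probability at least $1/2$, at least half of the zones have at most $C'n$ live gates.

Fix the contents of all other zones. By Lemma~\ref{lem:extend}, a gate which is not live for a zone has the same value for all fillings of that zone, whether valid or not. Replace all such gates by the two constants. This gives a network on the $n$ cells of the zone which agrees with the original one on all fillings. If there are at most $C'n$ live gates, it has at most $(C'+2)n$ gates.

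\emph{Choosing a zone.}
Each of the $O(T)$ tests over $\Psi_2$ is computed from the random bits by a circuit of constant depth and polynomial size. By Lemma~\ref{lem:sensitivity}, with probability $1-O(1/T)$ each of these tests has at most $T/(4k)$ sensitive zones. For large $T$, we can thus fix an outcome $Y$ for which this holds, and for which at least half of the zones have at most $C'n$ live gates.

Take a certificate for $\varphi$ on $Y$. At most $T/4$ zones are sensitive for one of its tests. So there is a zone with at most $C'n$ live gates such that the tests of the certificate stay false for \emph{every valid} filling of this zone.

\emph{Introducing a defect.}
The network of this zone has an arena $W$ with marked cells $p_1,\dots,p_{k+2}$. Let $Y'$ be obtained from $Y$ by filling the zone with $W$ and putting $c_1$ at $p_1$. We claim that all tests of the certificate are false on $Y'$.

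Suppose that one of them is true. It has a certificate on $Y'$, consisting of at most $k$ false tests over $\Psi_1$. By the arena property, each of these becomes true for at most one of the $k+1$ ways of putting $c_2$ at one of $p_2,\dots,p_{k+2}$. Choose a way that keeps all of them false. The test over $\Psi_2$ then remains true. However, the zone now contains left cells and the pair $c_1,c_2$ with only neutral cells in between, so its filling is valid. This contradicts the choice of the zone.

Hence $Y'$ satisfies $\varphi$. Since $Y'$ represents the same element as $zvu_1vz'$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(\ref{main:three})]
If $L\in\FO^2[<]$, apply part (\ref{main:depth}) to $L$ and to its complement. Conversely, let $L\in\Sigma^2_3[\Arb]\cap\Pi^2_3[\Arb]$ and $s,t\in M$. Choose $u_1$ representing $s$, and $u_2$ such that $u_1u_2$ represents $(st)^\omega$. Proposition~\ref{prp:levelthree}, applied to $L$ and to its complement, gives $(st)^\omega s(st)^\omega=(st)^\omega$. Thus $M\in\DA$, and $L\in\FO^2[<]$ by Theorem~\ref{thm:known}.
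\end{proof}

\begin{example}
The language $e^*(ae^*be^*)^*$ is the standard test case for linear-size circuits. It contains $ab$ but not $ab\,a\,ab$. By Proposition~\ref{prp:levelthree}, it is not in $\Sigma^2_3[\Arb]$, although it is in $\Pi_2[<]$ when the number of variables is unrestricted.
\end{example}

\section{Conclusion and Outlook}

We determined which levels of the two-variable alternation hierarchy have the Straubing property. For regular languages with a neutral letter, arbitrary numerical predicates add nothing to $\FO^2_2$. One step higher, in $\Sigma^2_3\cap\Pi^2_3$, they yield exactly the languages whose monoid is in $\DA$ (Theorem~\ref{thm:main}). The infinite hierarchy described by ranker comparisons therefore does not persist in the presence of arbitrary predicates. Nor does it give a depth hierarchy for circuits with linearly many wires (Corollary~\ref{cor:wires}).

This changes the shape of the main open problem. The Straubing property of $\FO^2$ cannot be obtained by proving it level by level. By Theorem~\ref{thm:main}, it is equivalent to a collapse: every regular language with a neutral letter in $\FO^2[\Arb]$ must already lie in $\Sigma^2_3[\Arb]\cap\Pi^2_3[\Arb]$. The first case which our argument does not cover is whether $A^*ae^*aA^*$, over $A=\{a,b,e\}$, belongs to $\Sigma^2_3[\Arb]$.

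Two smaller questions remain as well. One is to find an algebraic description of the regular languages in $\Sigma^2_2[\Arb]$. The other is whether the equality at the level $\FO^2_2$ extends from membership to separation and covering. If it does, the saturations of~\cite{HK21} would solve these problems for the circuit class too.

\begin{thebibliography}{99}\small

\bibitem{BCPZ22} C.~Barloy, M.~Cadilhac, C.~Paperman, and T.~Zeume. The regular languages of first-order logic with one alternation. In \emph{LICS}, 2022.

\bibitem{BCST92} D.~A.~M. Barrington, K.~Compton, H.~Straubing, and D.~Th\'erien. Regular languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.}, 44(3), 1992.

\bibitem{BILST05} D.~A.~M. Barrington, N.~Immerman, C.~Lautemann, N.~Schweikardt, and D.~Th\'erien. First-order expressibility of languages with neutral letters or: The Crane Beach conjecture. \emph{J. Comput. Syst. Sci.}, 70(2), 2005.

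\bibitem{CFL85} A.~K. Chandra, S.~Fortune, and R.~Lipton. Unbounded fan-in circuits and associative functions. \emph{J. Comput. Syst. Sci.}, 30(2), 1985.

\bibitem{HJP95} J.~H{\aa}stad, S.~Jukna, and P.~Pudl\'ak. Top-down lower bounds for depth-three circuits. \emph{Comput. Complexity}, 5(2), 1995.

\bibitem{HK21} V.~Henriksson and M.~Kufleitner. Conelikes and ranker comparisons. arXiv preprint, 2021.

\bibitem{KLPT06} M.~Kouck\'y, C.~Lautemann, S.~Poloczek, and D.~Th\'erien. Circuit lower bounds via Ehrenfeucht-Fra\"iss\'e games. In \emph{CCC}, 2006.

\bibitem{KPT05} M.~Kouck\'y, P.~Pudl\'ak, and D.~Th\'erien. Bounded-depth circuits: separating wires from gates. In \emph{STOC}, 2005.

\bibitem{KW12} M.~Kufleitner and P.~Weil. The $\FO^2$ alternation hierarchy is decidable. In \emph{CSL}, 2012.

\bibitem{LMN93} N.~Linial, Y.~Mansour, and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM}, 40(3), 1993.

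\bibitem{NS94} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity}, 4(4), 1994.

\bibitem{Pap15} C.~Paperman. Finite-degree predicates and two-variable first-order logic. In \emph{CSL}, 2015.

\bibitem{Pud94} P.~Pudl\'ak. Communication in bounded depth circuits. \emph{Combinatorica}, 14(2), 1994.

\bibitem{Str94} H.~Straubing. \emph{Finite Automata, Formal Logic, and Circuit Complexity}. Birkh\"auser, 1994.

\bibitem{TW98} D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. In \emph{STOC}, 1998.

\bibitem{WI09} P.~Weis and N.~Immerman. Structure theorem and strict alternation hierarchy for $\FO^2$ on words. \emph{Log. Methods Comput. Sci.}, 5(3), 2009.

\bibitem{Yao82} A.~C. Yao. Space-time tradeoff for answering range queries. In \emph{STOC}, 1982.

\end{thebibliography}

\end{document}
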